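\documentclass[reqno,centertags,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp Borg-type theorems]{Sharp Borg-type theorems for matrix-valued Schr\"odinger operators reflectionless above a finite energy}
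\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the matrix-valued Borg theorem to operators that are reflectionless only at high energies. If the spectrum lies in $[E_0,\infty)$ and the potential is reflectionless above $E_1\ge E_0$, then the potential is constant unless its Fourier transform has a frequency $\xi$ with $0<|\xi|<2(E_1-E_0)^{1/2}$ in its support. The case $E_1=E_0$ is the theorem of Clark, Gesztesy, Holden, and Levitan. The constant $2$ is optimal, and for matrices of size $m\ge 2$ no frequency can be omitted from this range. For potentials of period $\omega$, maximal spectral multiplicity above $e+\pi^2/\omega^2$, where $e$ is the least eigenvalue of the mean, already forces the potential to be constant. The constant $\pi^2$ is optimal as well.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this paper is to determine what remains of Borg's uniqueness theorem when nothing is known about the operator on a bounded interval of energies. We consider
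\begin{equation}\label{1.1}
H=-I_m\frac{d^2}{dx^2}+Q \ \text{ in } L^2(\bbR)^m,\qquad Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m},\quad m\in\bbN.
\end{equation}

Borg \cite{Bo46} showed that a scalar periodic potential with $\sigma(H)=[E_0,\infty)$ equals $E_0$. Despr\'es \cite{De95} proved the same for periodic matrix potentials whose spectrum has uniform multiplicity $2m$. Clark, Gesztesy, Holden, and Levitan \cite{CGHL00} then removed periodicity. Let $\pi\Xi(\lambda,x)$ be the boundary phase of the diagonal Green's matrix of $H$ (see \eqref{2.4}). Their theorem says that $Q=E_0I_m$ if $\sigma(H)=[E_0,\infty)$ and $Q$ is reflectionless, that is, $\Xi(\cdot,x)=\frac12I_m$ a.e.\ on $[E_0,\infty)$ for all $x$. They take $Q$ locally absolutely continuous; the statement for $Q\in L^1_{\loc}$ is in \cite{CG01} and \cite[Theorem~1.5]{BGMS03}.

These results use information at every energy in the spectrum. We assume only that, for some $E_0\le E_1$,
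\begin{align}
&\sigma(H)\subseteq[E_0,\infty),\label{1.2}\\
&\Xi(\lambda,x)=\tfrac12I_m\ \text{ for all } x\in\bbR \text{ and a.e. }\lambda>E_1.\label{1.3}
\end{align}
Thus $H$ may have gaps, eigenvalues, and any spectral multiplicity in $[E_0,E_1]$. This class contains solitons and finite-gap potentials. Its members are bounded and so have a distributional Fourier transform $\widehat Q(\xi)=\int dx\,e^{-i\xi x}Q(x)$. Our principal result, Theorem~\ref{t4.3}, states that \eqref{1.2}, \eqref{1.3}, and
\begin{equation}\label{1.4}
\supp\widehat Q\cap\big\{\xi\in\bbR \,\big|\, 0<|\xi|<2(E_1-E_0)^{1/2}\big\}=\emptyset
\end{equation}
imply that
\begin{equation}\label{1.5}
Q \text{ is constant and } E_0I_m\le Q\le E_1I_m.
\end{equation}
No periodicity, recurrence, or decay is assumed. For $E_1=E_0$ condition \eqref{1.4} is void and we recover the theorem of \cite{CGHL00}. The constant $2$ in \eqref{1.4} cannot be lowered for any $m$. For $m\ge2$ the conclusion fails as soon as a single pair $\pm\xi$ of the excluded frequencies is admitted, even if $\sigma(H)=[E_0,\infty)$ (Theorem~\ref{t4.8}).

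A potential of period $\omega$ has a frequency gap automatically. Here we show (Theorem~\ref{t4.7}) that $Q$ is constant whenever
\begin{equation}\label{1.6}
H \text{ has spectral multiplicity } 2m \text{ a.e.\ on } (e+\pi^2/\omega^2,\infty),
\end{equation}
where $e\ge\inf\sigma(H)$ is the least eigenvalue of the mean of $Q$. Hence Despr\'es' hypotheses are needed only above this threshold to make $Q$ constant, and the constant $\pi^2$ is optimal.

The idea of the proof is as follows. Write $Q=Q_0+V$ with $Q_0$ constant, and let $H_0$ be the operator with potential $Q_0$. Condition \eqref{1.3} leads to the trace formula
\begin{equation}\label{1.7}
(E_1-H)_+^{1/2}(x,x)=\tfrac14\big(E_1I_m-Q(x)\big),\qquad t_+=\max(t,0).
\end{equation}
The right side is linear in $Q$, so a perturbation $V$ of mean zero does not change the trace per unit length of $(E_1-H_0)_+^{1/2}$. On the other hand, by \eqref{1.4} $V$ does not couple any two plane waves of $H_0$ with energy below $E_1$. By the min-max principle such a perturbation can only lower these levels, and a second trace formula shows that the effect is at least of order $V^2$. This is incompatible with \eqref{1.7} unless $V=0$.

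For $m=1$, the class \eqref{1.2}, \eqref{1.3} and its a priori bounds go back to Lundina \cite{Lu85} and Marchenko \cite{Ma91}; see also \cite{HMR16}. The use of $\Xi$ in trace formulas is due to Gesztesy and Simon \cite{GS96} for $m=1$, and we follow \cite{CGHL00} for matrices. Formula \eqref{1.7} is a version of the Deift--Trubowitz formula \cite{DT79}, and its integrated form is a Zakharov--Faddeev sum rule \cite{ZF71}. It is also the equation for optimizers of the Lieb--Thirring inequality with exponent $3/2$. In that context Frank, Gontier, and Lewin \cite{FGL} met the threshold $\pi^2$ in the scalar periodic one-band problem. The scalar periodic case is accessible to the conformal mapping methods of \cite{MO75}, and we claim no novelty for it. For trace formulas and spectral estimates for periodic matrix potentials see \cite{CK06}. We are not aware of earlier versions of our results for nonperiodic potentials or for $m\ge2$.

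Section~\ref{s2} collects the facts we need about Green's matrices and proves a locality estimate. Section~\ref{s3} contains the trace formulas and the min-max inequality. In Section~\ref{s4} we prove the Borg-type theorems and a companion uniqueness theorem for two nonconstant potentials. We close with the periodic case and the examples showing optimality.

\section{Matrix-Valued Schr\"odinger Operators}\label{s2}

We write $\tr$ for the trace of a matrix and $\Tr$ for that of an operator, and we often omit the factor $I_m$. The Sobolev spaces of $\bbC^m$-valued functions on $\bbR$ of order $\pm1$ are denoted by $\mathcal H^{\pm1}$.

\begin{hypothesis}\label{h2.1}
Let $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$, let $-d^2/dx^2+Q$ be in the limit point case at $\pm\infty$, and let its self-adjoint realization $H$ satisfy $\sigma(H)\subseteq[E_0,\infty)$ for some $E_0\in\bbR$.
\end{hypothesis}

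The limit point property is automatic for semibounded expressions \cite{CG03}.

For $z\in\bbC\setminus\bbR$, the Cauchy data $(u(x),u'(x))$ of the solutions of $-u''+Qu=zu$ that are square integrable near $\pm\infty$ form the graph of the Weyl--Titchmarsh matrix $M_\pm(z,x)$. If $G(z,x,y)$ denotes the integral kernel of $(H-z)^{-1}$, then
\begin{equation}\label{2.1}
M_\pm'+M_\pm^2=Q-z,\qquad G(z,x,x)=\big(M_-(z,x)-M_+(z,x)\big)^{-1}.
\end{equation}

\begin{theorem}[\cite{CG01}, {\cite[Sects.~2, 3]{CGHL00}}, \cite{GT00}]\label{t2.2}
Assume Hypothesis~\ref{h2.1}.\\
\textup{(i)} As $z\to i\infty$, $M_\pm(z,x)=\pm iz^{1/2}+o(|z|^{1/2})$, locally uniformly in $x$.\\
\textup{(ii)} For $\Im z>0$ one has $\Im G(z,x,x)>0$, $G(\bar z,x,x)=G(z,x,x)^*$, and
\begin{align}
G(z,x,x)&=\int_{[E_0,\infty)}\frac{d\Omega(\lambda,x)}{\lambda-z}\label{2.2}\\
&=\exp\bigg(C(x)+\int_{E_0}^\infty d\lambda\,\Xi(\lambda,x)\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)\bigg).\label{2.3}
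\end{align}
Here $\Omega(\cdot,x)$ is a nonnegative matrix measure that integrates $(1+|\lambda|)^{-1}$, $C(x)=C(x)^*$, $0\le\Xi\le I_m$, and
\begin{equation}\label{2.4}
\Xi(\lambda,x)=\pi^{-1}\lim_{\varepsilon\downarrow0}\Im\ln G(\lambda+i\varepsilon,x,x)\ \text{ for a.e. }\lambda.
\end{equation}
\end{theorem}

No regularization is needed in \eqref{2.2} because $G(z,x,x)=O(|z|^{-1/2})$ as $z\to i\infty$. In particular $G(\lambda,x,x)>0$ for $\lambda<E_0$, which explains the lower limit in \eqref{2.3}.

\begin{definition}\label{d2.3}
Assume Hypothesis~\ref{h2.1} and let $E_1\ge E_0$. We call $Q$ \emph{reflectionless above} $E_1$ if for every $x\in\bbR$ one has $\Xi(\lambda,x)=\frac12I_m$ for a.e.\ $\lambda>E_1$.
\end{definition}

For a continuous function $f$ on $\bbR$ that vanishes near $+\infty$ we put
\[
f(H)(x,x)=\int f(\lambda)\,d\Omega(\lambda,x).
\]
If $Q$ is bounded, then $f(H)$ maps $\mathcal H^{-1}$ boundedly into $\mathcal H^{1}$. It therefore has a continuous integral kernel, and $f(H)(x,x)$ is the diagonal of that kernel. The next lemma, proved by standard methods, says that this diagonal depends only weakly on distant values of $Q$.

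\begin{lemma}\label{l2.4}
Let $K>0$ and let $f\in C^\infty(\bbR)$ vanish near $+\infty$. There is $C=C(f,K)$ such that for $H_j=-d^2/dx^2+Q_j$ with $Q_j=Q_j^*$, $\|Q_j\|_\infty\le K$, $j=1,2$,
\begin{equation}\label{2.5}
\|f(H_1)(x,x)-f(H_2)(x,x)\|\le C\int_\bbR dy\,\frac{\|Q_1(y)-Q_2(y)\|}{(1+|x-y|)^4},\quad x\in\bbR.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_j\ge-K$, we may assume $f\in C_0^\infty(\bbR)$. For nonreal $z$ in a fixed bounded set, $(H_j-z)^{-1}\colon\mathcal H^{-1}\to\mathcal H^1$ has norm at most $C|\Im z|^{-1}$. Following Combes and Thomas \cite{CT73}, consider
\[
e^{ax}(H_j-z)e^{-ax}=H_j-z+2a\,\frac d{dx}-a^2 .
\]
For $a\in\bbC$ with $|a|\le c|\Im z|$ and $c>0$ small, a Neumann series gives an inverse $\mathcal H^{-1}\to\mathcal H^1$ that is analytic in $a$ and has norm at most $2C|\Im z|^{-1}$. Its kernel is $e^{a(x-y)}G_j(z,x,y)$ for imaginary $a$, and hence for all such $a$. Point evaluations are uniformly bounded on $\mathcal H^1$, so
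\[
\|G_j(z,x,y)\|\le C|\Im z|^{-1}e^{-c|\Im z|\,|x-y|}.
\]
By the resolvent identity,
\[
G_1(z,x,x)-G_2(z,x,x)=\int_\bbR dy\,G_1(z,x,y)\big(Q_2(y)-Q_1(y)\big)G_2(z,y,x).
\]
The norm of this is at most $C|\Im z|^{-6}$ times the integral in \eqref{2.5}. It remains to insert this bound into the Helffer--Sj\"ostrand formula $f(H_j)=\pi^{-1}\int_\bbC d^2z\,\bar\partial\tilde f(z)(H_j-z)^{-1}$, where $\tilde f\in C_0^\infty(\bbC)$ extends $f$ and $|\bar\partial\tilde f(z)|\le C|\Im z|^6$ (see \cite[Sect.~2.2]{Da95}).
\end{proof}

Finally, let $Q$ be bounded and $T$-periodic, and let $J=[a,a+T]$. Then $H$ is the direct integral of the operators $H_\theta=-d^2/dx^2+Q$ in $L^2(J)^m$ with boundary conditions $(u,u')(a+T)=e^{i\theta}(u,u')(a)$; see \cite[Sect.~XIII.16]{RS78}. Consequently, for $B\in L^\infty(J)^{m\times m}$ and continuous $f$ vanishing near $+\infty$,
\begin{equation}\label{2.6}
\int_Jdx\,\tr\big(B(x)f(H)(x,x)\big)=\frac1{2\pi}\int_0^{2\pi}d\theta\,\Tr\big(Bf(H_\theta)\big).
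\end{equation}

\section{Trace Formulas}\label{s3}

We first express two Riesz means of $H$ in terms of the potential.

\begin{theorem}\label{t3.1}
Assume Hypothesis~\ref{h2.1} and let $Q$ be reflectionless above $E_1$. After a change on a null set, $Q$ is of class $C^2$, the functions $Q,Q',Q''$ are bounded, and
\begin{equation}\label{3.1}
2E_0-E_1\le Q(x)\le E_1 .
\end{equation}
Moreover, for all $E\ge E_1$ and $x\in\bbR$,
\begin{align}
(E-H)_+^{1/2}(x,x)&=\tfrac14\big(E-Q(x)\big),\label{3.2}\\
(E-H)_+^{3/2}(x,x)&=\tfrac3{16}\big(E-Q(x)\big)^2-\tfrac1{16}Q''(x).\label{3.3}
\end{align}
\end{theorem}

\begin{proof}
Fix $E\ge E_1$. The part $\lambda>E$ of the integral in \eqref{2.3} is the scalar $-\frac12\ln(E-z)$ plus a real constant. By Theorem~\ref{t2.2}\,(i), $2(E-z)^{1/2}G(z,x,x)\to I_m$ as $z\to i\infty$. Hence
\begin{equation}\label{3.4}
\Theta(z,x):=2(E-z)^{1/2}G(z,x,x)=\exp\bigg(\int_{E_0}^Ed\lambda\,\frac{\Xi(\lambda,x)}{\lambda-z}\bigg).
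\end{equation}
Subtracting a constant from $Q$, we assume $E=0$, and we write $z=-w^2$ with $\Re w>0$. The function $\Theta(\cdot,x)$ extends analytically to $\bbC\setminus[E_0,0]$, and near infinity
\begin{equation}\label{3.5}
\Theta(z,x)=I_m+\Theta_1(x)z^{-1}+\Theta_2(x)z^{-2}+O(|z|^{-3}),\quad \Theta_1(x)=-\int_{E_0}^0d\lambda\,\Xi(\lambda,x).
\end{equation}
Since $0\le\Xi\le I_m$, the coefficients and the error term are bounded uniformly in $x$.

\emph{The first coefficient.} By \eqref{2.1}, $N_\pm=M_\pm\pm w$ satisfies
\begin{equation}\label{3.6}
N_\pm'=Q\pm2wN_\pm-N_\pm^2 .
\end{equation}
Let $z\to i\infty$ and put $r=\Re w=|w|/\sqrt2$. On any compact interval, eventually $\|N_\pm\|\le r$ by Theorem~\ref{t2.2}\,(i). Variation of constants and Gronwall's inequality then give
\[
\|N_\pm(x)\|\le re^{-r}+\int_0^1ds\,e^{-rs}\|Q(x\pm s)\| .
\]
Thus $N_\pm\to0$ locally uniformly, and \eqref{3.6} shows that $\mp2wN_\pm\to Q$ as distributions. Since $\Theta=\big(I_m+(N_--N_+)/(2w)\big)^{-1}$,
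\[
2z(\Theta-I_m)=w(N_--N_+)+o(1)\to Q .
\]
Therefore $Q=2\Theta_1$ a.e. Taking $E=E_1$, we obtain \eqref{3.1} from \eqref{3.5}.

\emph{The second coefficient.} Now that $Q$ is known to be bounded, we can expand $(H+w^2)^{-1}$, for large $w>0$, about the free resolvent, whose kernel is $(2w)^{-1}e^{-w|x-y|}$. This yields
\begin{align*}
\Theta(-w^2,x)&=I_m-\frac1{2w^2}\int_\bbR ds\,e^{-2|s|}Q(x+s/w)\\
&\quad+\frac1{4w^4}\int_{\bbR^2}ds\,dt\,e^{-|s|-|s-t|-|t|}Q(x+s/w)Q(x+t/w)+O(w^{-6}).
\end{align*}
In the sense of distributions the first integral is $Q+Q''/(4w^2)+o(w^{-2})$. The second tends to $\frac32Q^2$ in $L^1_{\loc}$. Comparison with \eqref{3.5} gives
\begin{equation}\label{3.7}
\Theta_1=\tfrac12Q,\qquad\Theta_2=\tfrac18(3Q^2-Q'').
\end{equation}
In particular $Q''$, and hence $Q'$, is essentially bounded.

\emph{The Riesz means.} Let $0=E>E_1$ and $j\in\{0,1\}$. Formula \eqref{3.4}, with $E_1$ in place of $E$, shows that $G(z,x,x)$ is bounded for nonreal $z$ near $0$. Thus
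\[
h_j(z)=(-z)^{j+1/2}G(z,x,x)=\tfrac12(-z)^j\Theta(z,x)
\]
is analytic off $[E_0,0]$ and bounded near $0$. Let $\Gamma$ be the positively oriented circle with diameter $[E_0-1,0]$. Deforming $\Gamma$ into a large circle, we find
\[
\frac1{2\pi i}\oint_\Gamma dz\,h_j(z)=\tfrac12(-1)^j\Theta_{j+1}(x).
\]
For $z\in\Gamma$ and $\lambda\ge E_0$ one has $|\lambda-z|\ge c|z|(1+|\lambda|)$ with some $c>0$. We may therefore insert \eqref{2.2} and interchange the integrations. By Cauchy's formula the same contour integral equals $-\int(-\lambda)_+^{j+1/2}\,d\Omega(\lambda,x)$. With \eqref{3.7} this proves \eqref{3.2} and \eqref{3.3} for a.e.\ $x$. Their left sides are continuous in $x$, so $Q$ has a $C^2$ representative for which they hold everywhere. The case $E=E_1$ follows on letting $E\downarrow E_1$.
\end{proof}

We will use these formulas in one particular combination. Given $c\geq0$, set
\begin{equation}\label{3.8}
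f_E(\lambda)=c\,(E-\lambda)_+^{1/2}-(E-\lambda)_+^{3/2}.
\end{equation}
This function is nonincreasing on $[-K,\infty)$ if $c\ge3(E+K)$. Let $Q_0$ be a constant self-adjoint matrix, with eigenvalues $e_j$ and eigenprojections $P_j$, and put
\begin{equation}\label{3.9}
H_0=-\frac{d^2}{dx^2}+Q_0,\qquad k_j(E)=(E-e_j)_+^{1/2}.
\end{equation}
If $Q_0\le E_1$, then $Q_0$ is reflectionless above $E_1$, so Theorem~\ref{t3.1} applies to $H_0$ as well. For $Q=Q_0+V$ as in that theorem and $E\ge E_1$ we then get
\begin{equation}\label{3.10}
\tr\big(f_E(H)(x,x)-f_E(H_0)(x,x)\big)=\tr\big(A_EV(x)+\tfrac1{16}V''(x)-\tfrac3{16}V(x)^2\big),
\end{equation}
where $A_E=\frac38(E-Q_0)-\frac c4$. The term quadratic in $V$ is nonpositive. The following lemma, in which no reflectionless property is assumed, provides the opposite sign.

\begin{lemma}\label{l3.2}
Let $W=W^*$ be bounded and $T$-periodic, let $J$ be an interval of length $T$, and let $K\ge\|Q_0\|+\|W\|_\infty$ and $E\in\bbR$. Suppose that for all $j,l$,
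\begin{equation}\label{3.11}
\int_Jdx\,e^{-i\xi x}P_jW(x)P_l=0\quad\text{if }\ \xi\in\tfrac{2\pi}T\bbZ,\ \ |\xi|<k_j(E)+k_l(E).
\end{equation}
If $f$ is continuous, nonincreasing on $[-K,\infty)$, and zero on $[E,\infty)$, then
\[
\int_Jdx\,\tr\big(f(H_0+W)(x,x)-f(H_0)(x,x)\big)\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $(H_0)_\theta$ below $E$. The corresponding spectral subspace is spanned by the functions $e^{ipx}v$ with $P_jv=v$, $|p|<k_j(E)$, and $pT\in\theta+2\pi\bbZ$. By \eqref{3.11} the quadratic form of $W$ vanishes on this subspace. The min-max principle shows that the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $(H_0+W)_\theta$ satisfy $-K\le\lambda_n\le\mu_n$ for $n\le d$. Since $f$ is nonnegative and nonincreasing on $[-K,\infty)$,
\[
\Tr f\big((H_0+W)_\theta\big)\ge\sum_{n\le d}f(\lambda_n)\ge\sum_{n\le d}f(\mu_n)=\Tr f\big((H_0)_\theta\big).
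\]
Now integrate over $\theta$ and use \eqref{2.6}.
\end{proof}

To reach nonperiodic potentials we need cutoffs that almost preserve a frequency gap. For $L\ge1$ let
\[
J_L=[-L,L],\qquad d_L(x)=1+\dist(x,\{-L,L\}).
\]
Given $\eta>0$, fix a Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and $\supp\widehat\varphi\subseteq[-\eta,\eta]$, and put $\chi_L=\mathbf 1_{J_L}*\varphi$. Then
\begin{gather}
0\le\chi_L\le1,\qquad\sum_{n\in\bbZ}\chi_L(x+2Ln)=1,\qquad\supp\widehat{\chi_L}\subseteq[-\eta,\eta],\label{3.12}\\
|\chi_L-\mathbf 1_{J_L}|+|\chi_L'|\le Cd_L^{-3}.\label{3.13}
\end{gather}
Here and below, constants $C$ do not depend on $L$. Boundary errors will be measured by
\[
\varepsilon_W(L)=\sup_{x\in\bbR}\,d_L(x)^{-1}\big(\|W(x)\|+\|W'(x)\|\big).
\]
Since $\int d_L^{-2}\le4$, we have
\begin{equation}\label{3.14}
\|W(\pm L)\|+\|W'(\pm L)\|+\int_\bbR dx\,d_L^{-3}\big(\|W\|+\|W'\|\big)\le5\varepsilon_W(L).
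\end{equation}

\begin{lemma}\label{l3.3}
Let $W=W^*\in C^2(\bbR)^{m\times m}$ with $W,W',W''$ bounded. If $\int_{J_L}\tr W^2\le C\varepsilon_W(L)$ for all $L\ge1$, then $W=0$.
\end{lemma}

\begin{proof}
Since $\varepsilon_W$ is bounded, $W\in L^2$. Being Lipschitz, $W$ tends to $0$ at $\pm\infty$, and since $W''$ is bounded, so does $W'$. Hence $\varepsilon_W(L)\to0$ as $L\to\infty$, and $\int_\bbR\tr W^2=0$.
\end{proof}

\section{Borg-Type Uniqueness Theorems}\label{s4}

The result to be extended reads as follows.

\begin{theorem}[\cite{CGHL00}, {\cite[Theorem~1.5\,(i)]{BGMS03}}]\label{t4.1}
Assume Hypothesis~\ref{h2.1} with $\sigma(H)=[E_0,\infty)$. If $Q$ is reflectionless above $E_0$, then $Q=E_0I_m$ a.e.
\end{theorem}

This is the case $E_1=E_0$ of \eqref{3.1}. For general $E_1$ we first prove a version in which the required frequency gap depends on the pair of channels. We keep the notation \eqref{3.9} and always use the $C^2$ representative of $Q$.

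\begin{theorem}\label{t4.2}
Assume Hypothesis~\ref{h2.1} and let $Q$ be reflectionless above $E_1$. Suppose $Q=Q_0+V$, where $Q_0=\sum_je_jP_j$ is constant and self-adjoint, and for all $j,l$,
\begin{equation}\label{4.1}
\supp\big(P_j\widehat VP_l\big)\subseteq\{\xi\in\bbR\mid|\xi|>k_j(E_1)+k_l(E_1)\}.
\end{equation}
Then $V=0$.
\end{theorem}

\begin{proof}
Supports are closed, so there are $E_2>E_1$ and $\eta>0$ such that
\begin{equation}\label{4.2}
\supp\big(P_j\widehat VP_l\big)\subseteq\{\xi\in\bbR\mid|\xi|>k_j(E_2)+k_l(E_2)+\eta\}
\end{equation}
for all $j,l$. Choose $\varphi$ and $\chi_L$ for this $\eta$. Then $V*\varphi=0$, so $Q_0=Q*\varphi\le E_1$ by \eqref{3.1}, and \eqref{3.10} applies.

Put $K=\|Q_0\|+\|V\|_\infty$ and take $c=3(E_2+K)$ in \eqref{3.8}. Choose $0\le\psi\in C_0^\infty((E_1,E_2))$ with $\int\psi=1$, and define
\[
f(\lambda)=\int dE\,\psi(E)f_E(\lambda)=\int_0^\infty ds\,\psi(\lambda+s)\big(cs^{1/2}-s^{3/2}\big).
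\]
This function is smooth, nonincreasing on $[-K,\infty)$, and zero on $[E_2,\infty)$. We estimate
\[
D(L)=\int_{J_L}dx\,\tr\big(f(H)(x,x)-f(H_0)(x,x)\big)
\]
from both sides.

\emph{Upper bound.} The function $\chi_LV$ is integrable, and by \eqref{3.12} and \eqref{4.2},
\begin{equation}\label{4.3}
P_j\,\widehat{\chi_LV}(\xi)\,P_l=0\quad\text{for }|\xi|\le k_j(E_2)+k_l(E_2).
\end{equation}
In particular $\int\chi_LV=0$. Thus $\int_{J_L}V=\int(\mathbf 1_{J_L}-\chi_L)V$ has norm at most $C\varepsilon_V(L)$, by \eqref{3.13} and \eqref{3.14}. The same bound holds for $\int_{J_L}V''=V'(L)-V'(-L)$. Integrating \eqref{3.10} with respect to $\psi(E)\,dE\,dx$ therefore gives
\begin{equation}\label{4.4}
D(L)\le-\frac3{16}\int_{J_L}dx\,\tr V^2+C\varepsilon_V(L).
\end{equation}

\emph{Lower bound.} Introduce the $2L$-periodic potential
\[
V_L(x)=\sum_{n\in\bbZ}(\chi_LV)(x+2Ln).
\]
By \eqref{3.12}, $\|V_L\|_\infty\le\|V\|_\infty$. For $\xi\in(\pi/L)\bbZ$ we have $\int_{J_L}dx\,e^{-i\xi x}V_L(x)=\widehat{\chi_LV}(\xi)$. In view of \eqref{4.3}, Lemma~\ref{l3.2} with $E=E_2$ yields
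\begin{equation}\label{4.5}
\int_{J_L}dx\,\tr\big(f(H_0+V_L)(x,x)-f(H_0)(x,x)\big)\ge0 .
\end{equation}
To replace $V_L$ by $V$, let
\[
\alpha(y)=\int_{J_L}\frac{dx}{(1+|x-y|)^4},\qquad
\beta(y)=\sum_{n\ne0}\alpha(y-2Ln)=\int_{\bbR\setminus J_L}\frac{dx}{(1+|x-y|)^4}.
\]
Note that $V_L-V=-(1-\chi_L)V+\sum_{n\ne0}(\chi_LV)(\cdot+2Ln)$. By Lemma~\ref{l2.4}, the left side of \eqref{4.5} differs from $D(L)$ by at most
\[
C\int_\bbR dy\,\alpha\,\|V_L-V\|\le C\int_\bbR dy\,\big((1-\chi_L)\alpha+\chi_L\beta\big)\|V\| .
\]
The functions $\alpha$ and $\beta$ are bounded uniformly in $L$. On $J_L$ both $1-\chi_L$ and $\beta$ are $O(d_L^{-3})$, and off $J_L$ the same is true of $\alpha$ and $\chi_L$. By \eqref{3.14} the last integral is at most $C\varepsilon_V(L)$, and hence
\begin{equation}\label{4.6}
D(L)\ge-C\varepsilon_V(L).
\end{equation}

Together, \eqref{4.4} and \eqref{4.6} give $\int_{J_L}\tr V^2\le C\varepsilon_V(L)$, and Lemma~\ref{l3.3} shows that $V=0$.
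\end{proof}

We can now prove our principal result. Note that the endpoint frequencies $\pm2(E_1-E_0)^{1/2}$ are allowed to lie in $\supp\widehat Q$.

\begin{theorem}\label{t4.3}
Assume Hypothesis~\ref{h2.1} and let $Q$ be reflectionless above $E_1$. If $\supp\widehat Q$ contains no $\xi$ with $0<|\xi|<2(E_1-E_0)^{1/2}$, then $Q$ is a constant matrix with $E_0I_m\le Q\le E_1I_m$.
\end{theorem}

\begin{proof}
By \eqref{3.1} we may assume $\nu=2(E_1-E_0)^{1/2}>0$. Let $\phi$ be a real Schwartz function with $\widehat\phi\in C_0^\infty((-\nu,\nu))$ and $\widehat\phi=1$ near $0$. The Fourier transform of $Q*\phi$ is supported in $\{0\}$. So $Q*\phi$ is a bounded polynomial, that is, a constant self-adjoint matrix $Q_0$. The Fourier transform of $V=Q-Q_0$ vanishes on $(-\nu,\nu)$.

Let $Q_0v=e_jv$ with $\|v\|=1$. Take a real Schwartz function $g$ with $g(0)=1$ and $\widehat g$ compactly supported, and put $u_R(x)=g(x/R)v$. For large $R$ we have $\int dx\,g(x/R)^2V(x)=0$, and therefore
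\[
0\le\big(u_R,(H-E_0)u_R\big)=R^{-1}\|g'\|_2^2+R\,(e_j-E_0)\|g\|_2^2 .
\]
Letting $R\to\infty$ shows that $e_j\ge E_0$. If $e_j=E_0$, this expression tends to $0$. The Cauchy--Schwarz inequality for the nonnegative form of $H-E_0$ then gives, for every $h\in C_0^\infty(\bbR)^m$,
\[
0=\lim_{R\to\infty}\big((H-E_0)h,u_R\big)=\int_\bbR dx\,\big(h(x),V(x)v\big)_{\bbC^m}.
\]
Thus $Vv=0$.

Consequently $P_jVP_l=0$ whenever $e_j$ or $e_l$ equals $E_0$. For all other pairs, $k_j(E_1)+k_l(E_1)<\nu$. Hence \eqref{4.1} holds and $Q=Q_0\ge E_0$. The upper bound is contained in \eqref{3.1}.
\end{proof}

With a wider band of frequencies, the constant comparison potential can be replaced by an arbitrary member of the class.

\begin{theorem}\label{t4.4}
Let $Q_1$ and $Q_2$ satisfy Hypothesis~\ref{h2.1} with the same $E_0$, and let both be reflectionless above $E_1$. Put $\rho=2\sqrt3\,(E_1-E_0)^{1/2}$. If $\widehat Q_1=\widehat Q_2$ in a neighborhood of $[-\rho,\rho]$, then $Q_1=Q_2$.
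\end{theorem}

\begin{proof}
Let $W=Q_1-Q_2$, and choose $\eta>0$ with $\supp\widehat W\subseteq\{|\xi|\ge\rho+2\eta\}$. Choose $E_2>E_1$ with $\rho_1^2:=\rho^2+6(E_2-E_1)<(\rho+\eta)^2$. With $\psi$ as in the proof of Theorem~\ref{t4.2}, put
\[
f(\lambda)=\int dE\,\psi(E)(E-\lambda)_+^{3/2},\qquad \bar E=\int dE\,\psi(E)E .
\]
Let $H_{j,L}$ be the operator whose potential is the $2L$-periodic extension of $Q_j|_{J_L}$. If $(\lambda_n,u_n)$ and $(\mu_l,v_l)$ are the eigenvalues and orthonormal eigenfunctions of $(H_{1,L})_\theta$ and $(H_{2,L})_\theta$, then
\[
\Tr\big(W\big[f((H_{1,L})_\theta)-f((H_{2,L})_\theta)\big]\big)=\sum_{n,l}(\lambda_n-\mu_l)\big(f(\lambda_n)-f(\mu_l)\big)|(u_n,v_l)|^2 .
\]
This is nonpositive because $f$ is nonincreasing. By Lemma~\ref{l2.4}, $f(H_{j,L})(x,x)-f(H_j)(x,x)=O(d_L(x)^{-3})$ on $J_L$. Using \eqref{2.6}, \eqref{3.3}, and \eqref{3.14}, we obtain
\[
\int_{J_L}dx\,\tr\big(W\big[3(\bar E-Q_1)^2-3(\bar E-Q_2)^2-W''\big]\big)\le C\varepsilon_W(L).
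\]
The integrand equals $-3\tr\big(W^2(2\bar E-Q_1-Q_2)\big)-\tr(WW'')$, and $3(2\bar E-Q_1-Q_2)\le\rho_1^2$ by \eqref{3.1}. An integration by parts gives
\[
\int_{J_L}dx\,\tr (W')^2\le\rho_1^2\int_{J_L}dx\,\tr W^2+C\varepsilon_W(L).
\]
On the other hand, $\widehat{\chi_LW}$ is supported in $\{|\xi|\ge\rho+\eta\}$. Plancherel's theorem for $\chi_LW$, combined with \eqref{3.13} and \eqref{3.14}, gives
\[
(\rho+\eta)^2\int_{J_L}dx\,\tr W^2\le\int_{J_L}dx\,\tr(W')^2+C\varepsilon_W(L).
\]
Since $\rho_1^2<(\rho+\eta)^2$, Lemma~\ref{l3.3} yields $W=0$.
\end{proof}

We now turn to periodic potentials.

\begin{hypothesis}\label{h4.5}
Let $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$ have period $\omega>0$. Put $Q_0=\omega^{-1}\int_0^\omega dx\,Q(x)$ and let $e$ be the least eigenvalue of $Q_0$.
\end{hypothesis}

In this case $H$ is bounded below, so Hypothesis~\ref{h2.1} holds with $E_0=\inf\sigma(H)$. Slowly varying test functions show that $E_0\le e$. Let $\Phi(z,x)$ be the monodromy matrix, which maps the Cauchy data at $x$ of a solution of $-u''+Qu=zu$ to its Cauchy data at $x+\omega$. It is entire in $z$. Its $2m$ eigenvalues, the Floquet multipliers, do not depend on $x$, and none of them is unimodular if $z\notin\bbR$.

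By the direct integral decomposition, the spectral multiplicity of $H$ at a.e.\ $\lambda$ is $\sum_{|\zeta|=1}\dim\ker(\Phi(\lambda,x)-\zeta)$. So multiplicity $2m$ a.e.\ on an interval implies, by continuity, that all multipliers are unimodular throughout that interval. The next lemma localizes in energy the corresponding result of \cite[Sect.~4]{CGHL00}.

\begin{lemma}\label{l4.6}
Assume Hypothesis~\ref{h4.5}. If all Floquet multipliers are unimodular for every $\lambda>E_1$, then $Q$ is reflectionless above $E_1$.
\end{lemma}

\begin{proof}
Fix $x$. For $z\notin\bbR$ let $\Pi(z)$ be the Riesz projection of $\Phi(z,x)$ associated with the open unit disk. Its range is the graph of $M_+(z,x)$ and its kernel is the graph of $M_-(z,x)$. For $v\in\bbC^m$ and $a=-G(z,x,x)v$, \eqref{2.1} gives $(0,v)=(a,M_+a)-(a,M_-a)$. Hence the upper right $m\times m$ block of $\Pi(z)$ is $-G(z,x,x)$.

Outside a discrete set, the distinct eigenvalues of $\Phi(z,x)$ and their Riesz projections are locally analytic in $z$ \cite[Sect.~II.1]{Ka76}. In a small disk about a nonexceptional $\lambda>E_1$, write the eigenvalues as $e^{i\theta_j(z)}$. Each $\theta_j$ is real on the real axis and nonreal off it. Thus $\Im\theta_j$ has a constant sign in the upper half-disk and, by reflection, the opposite sign in the lower one. So each eigenprojection contributes to $\Pi$ on exactly one side, and
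\[
\Pi(\lambda+i0)+\Pi(\lambda-i0)=I_{2m}.
\]
The upper right block of this identity reads $\Re G(\lambda+i0,x,x)=0$. For a.e.\ $\lambda$ the Herglotz functions $\pm M_\pm$ have finite boundary values, so $G(\lambda+i0,x,x)$ is invertible by \eqref{2.1}. It is then $i$ times a positive definite matrix, and \eqref{2.4} gives $\Xi(\lambda,x)=\frac12I_m$.
\end{proof}

\begin{theorem}\label{t4.7}
Assume Hypothesis~\ref{h4.5}. If $H$ has spectral multiplicity $2m$ a.e.\ on $(e+\pi^2/\omega^2,\infty)$, then $Q=Q_0$ a.e. More generally, let $N\in\bbN$ and suppose that $\int_0^\omega dx\,e^{-2\pi inx/\omega}Q(x)=0$ for $0<|n|<N$. Then multiplicity $2m$ a.e.\ on $(e+N^2\pi^2/\omega^2,\infty)$ suffices.
\end{theorem}

\begin{proof}
By Lemma~\ref{l4.6}, $Q$ is reflectionless above $E=e+N^2\pi^2/\omega^2$. By Theorem~\ref{t3.1}, $Q$ is of class $C^2$ and $Q_0\le E$. Since $k_j(E)+k_l(E)\le2\pi N/\omega$, the function $V=Q-Q_0$ satisfies \eqref{3.11} with $T=\omega$. Apply Lemma~\ref{l3.2} to $f_E$, with $K=\|Q_0\|+\|V\|_\infty$ and $c=3(E+K)$. The terms linear in $V$ in \eqref{3.10} have mean zero, so $0\le-\frac3{16}\int_0^\omega dx\,\tr V^2$. Hence $V=0$.
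\end{proof}

If $\sigma(H)=[E_0,\infty)$ has uniform multiplicity $2m$, the constant $Q_0$ must be $E_0I_m$, and we recover Despr\'es' theorem \cite{De95}. It remains to show that our hypotheses cannot be relaxed.

\begin{theorem}\label{t4.8}
Let $E_0<E_1$.\\
\textup{(i)} Let $m\ge2$ and $0<\xi<2(E_1-E_0)^{1/2}$. There is a nonconstant $Q$, reflectionless above $E_1$, with $\sigma(H)=[E_0,\infty)$ and $\supp\widehat Q\subseteq\{-\xi,0,\xi\}$.\\
\textup{(ii)} For every $m\in\bbN$, the constant $2$ in Theorem~\ref{t4.3} cannot be decreased, and the constant $\pi^2$ in the first assertion of Theorem~\ref{t4.7} cannot be increased.
\end{theorem}

\begin{proof}
(i) It suffices to treat $m=2$, since one can add the direct summand $E_0I_{m-2}$. For $0<b\le\xi^2/2$ let
\[
Q(x)=\Big(E_0+\frac{b^2}{\xi^2}\Big)I_2+b\begin{pmatrix}0&e^{i\xi x}\\e^{-i\xi x}&0\end{pmatrix}.
\]
Conjugation by $\operatorname{diag}(e^{i\xi x/2},e^{-i\xi x/2})$ turns $H$ into an operator with constant coefficients. Its symbol has the eigenvalues
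\[
\lambda_\pm(p)=E_0+\frac{b^2}{\xi^2}+\frac{\xi^2}4+p^2\pm s=E_0+\Big(\frac s\xi\pm\frac\xi2\Big)^2,\qquad s=(\xi^2p^2+b^2)^{1/2}.
\]
As $p$ runs through $\bbR$, $s$ runs through $[b,\infty)$, which contains $\xi^2/2$. Hence $\sigma(H)=[E_0,\infty)$.

For $\lambda>\lambda_+(0)$, the equations $\lambda_+(p)=\lambda$ and $\lambda_-(p)=\lambda$ each have a positive and a negative root. These four roots are distinct because $\lambda_-<\lambda_+$. They give four linearly independent bounded solutions of $-u''+Qu=\lambda u$, so all multipliers are unimodular. For small $b$ we have $\lambda_+(0)=E_0+(\xi/2+b/\xi)^2\le E_1$, and Lemma~\ref{l4.6} applies.

(ii) For $0<k<1$, the Lam\'e potential $v_k(x)=2k^2\sn^2(x,k)-1-k^2$ has period $2\mathrm K(k)$ and spectrum $[-1,-k^2]\cup[0,\infty)$; see, e.g., \cite[Sect.~2]{FGL}. Here $\mathrm K(k)$ is the complete elliptic integral of the first kind, and $2\mathrm K(k)\downarrow\pi$ as $k\downarrow0$. Put $\Delta=E_1-E_0$ and
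\[
Q(x)=\big(E_1+\Delta\,v_k(\Delta^{1/2}x)\big)I_m .
\]
Then $\inf\sigma(H)=E_0$ and $H$ has multiplicity $2m$ above $E_1$, so $Q$ is reflectionless above $E_1$. Its period is $\omega=2\mathrm K(k)\Delta^{-1/2}$. Both claims follow, since as $k\downarrow0$,
\[
2\pi/\omega\uparrow2\Delta^{1/2}\qquad\text{and}\qquad(E_1-e)\,\omega^2\le\Delta\omega^2\downarrow\pi^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{r4.9}
For $m\ge2$, Theorems~\ref{t4.3} and \ref{t4.8}\,(i) determine all frequency sets for which Borg's conclusion survives. Let $S=-S\subseteq\bbR$ contain $0$. Every potential satisfying \eqref{1.2}, \eqref{1.3}, and $\supp\widehat Q\subseteq S$ is constant if and only if $S$ is disjoint from $\big(0,2(E_1-E_0)^{1/2}\big)$.
\end{remark}

\begin{remark}\label{r4.10}
We do not claim that the constant $2\sqrt3$ in the companion Theorem~\ref{t4.4} is optimal. Comparing the potentials of Theorem~\ref{t4.8} with their means shows that it cannot be replaced by a number smaller than $2$. We do not know whether $2$ suffices when both potentials are nonconstant.
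\end{remark}

\end{document}
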